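# A short proof of existence of bounded, $L^p\ (p>1)$ and $L^1$ solutions for one-dimensional BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Fan's existence theorem for one-dimensional backward stochastic differential equations (BSDEs). The horizon is finite or infinite, and the generator is continuous, with one-sided super-linear growth in $y$ and quadratic growth in $z$. After an exponential change of variable, the maximal bounded solution is the limit of one decreasing sequence of Lipschitz equations. The generator is never cut off, and the sharp bounds on the solutions follow from the Lipschitz comparison principle. One further decreasing limit gives the existence theorems for $L^p\ (p>1)$ and $L^1$ solutions, together with maximal and minimal solutions.

*Keywords:* Backward stochastic differential equation; Quadratic growth; Maximal solution; Sup-convolution; Infinite time interval

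*MSC:* 60H10

## 1. Preliminaries and introduction

Fix $d\ge1$ and $0<T\le+\infty$. Let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\mathcal F,P)$, let $(\mathcal F_t)$ be its augmented filtration, and suppose $\mathcal F=\mathcal F_T$. All processes are progressively measurable. When $T=+\infty$, continuity on $[0,T]$ includes convergence at infinity.

For $p>0$, let $\mathcal S^p$ be the set of continuous real processes with $\mathbb E\sup_t|Y_t|^p<\infty$, and $\mathrm M^p$ the set of $\mathbb R^d$-valued processes with $\mathbb E(\int_0^T|Z_t|^2dt)^{p/2}<\infty$. The norm of the Hilbert space $\mathrm M^2$ is written $\|\cdot\|$. Let $\mathcal U$ be the set of nonnegative processes $u$ for which $\int_0^Tu_t\,dt$ is a bounded random variable. It contains all nonnegative integrable functions of $t$.

We study the equation
$$
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dB_s,\qquad t\in[0,T],\tag{1}
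$$
denoted by BSDE$(\xi,g)$. Here $\xi$ is $\mathcal F_T$-measurable, and the generator $g$ is jointly measurable for the progressive and Borel $\sigma$-algebras. Conditions on generators are understood $dP\times dt$-a.e., for all values of the other variables. We put $\mathrm{sgn}(0)=-1$. Since our generators are continuous, this choice does not affect any assumption.

**Definition 1.1** A pair $(Y,Z)$ has *drift* $F$ if, almost surely, $Y$ is continuous, $\int_0^T(|F_t|+|Z_t|^2)dt<\infty$, and
$$Y_t=Y_T+\int_t^TF_s\,ds-\int_t^TZ_s\cdot dB_s,\qquad t\in[0,T].$$
It is a *solution* of (1) if it has drift $g(t,Y_t,Z_t)$ and $Y_T=\xi$.

**Definition 1.2** A solution is *bounded* if $Y$ is bounded and $Z\in\mathrm M^2$. It is an $L^p$ *solution* ($p>1$) if it lies in $\mathcal S^p\times\mathrm M^p$. It is an $L^1$ *solution* if $Y$ is of class (D) and $(Y,Z)\in\mathcal S^\beta\times\mathrm M^\beta$ for all $\beta\in(0,1)$. It is *maximal* (resp. *minimal*) in one of these classes if $Y$ is the largest (resp. smallest) first component of a solution in that class.

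Lipschitz equations were solved by Pardoux and Peng [17], and continuous generators of linear growth were treated by Lepeltier and San Martín [14]. Kobylanski [13] and Lepeltier and San Martín [15] constructed bounded solutions under quadratic growth in $z$. Fan [11] showed that the super-linear growth condition in $y$ is only needed on one side. His Theorem 3.1 gives maximal and minimal bounded solutions, with explicit bounds, when $g$ is continuous and
$$
g(t,y,z)\,\mathrm{sgn}(y)\le u(t)l(y)+h(y)|z|^2,\qquad |g(t,y,z)|\le\bar u(t)\bar\varphi(y)+\bar h(y)|z|^2,
$$
where $1/l$ is integrable at neither end of $\mathbb R$. His Theorems 5.1 and 6.1 deduce the existence of $L^p$ and $L^1$ solutions. (We use the numbering of the arXiv version.) These are the results that we prove again. The comparison and uniqueness theorems of [11] are neither used nor reproved.

The closest earlier arguments run as follows.

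- In [11], the generator is cut off in $y$, transformed exponentially, and cut off twice more, in the new variables. The resulting equations are solved by a further approximation. The bounds rest on comparison theorems obtained from Girsanov's theorem and a Bihari-type lemma, and the passage to the limit is taken from [15].
- Essaky and Hassani [10] combine an exponential change and a sup-convolution with two reflecting barriers and a doubly indexed approximation. Bahlali [1] derives from their theorem the existence of extremal solutions between two dominating ones.
- Fan, Hu and Tang [12] obtain unbounded solutions by test functions and a double truncation. They take the existence and stability of bounded solutions as known. Stability is developed in a semimartingale setting in [2].
- The direct constructions of Tevzadze [18] and Briand and Elie [5] need local Lipschitz continuity in $z$, so they do not cover this setting.

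Our proof is simpler in three respects.

First, we take the sup-convolution of the transformed generator *over a strip only*. This one formula replaces all the cut-offs. The barriers are checked directly against the Lipschitz approximations, so no a priori bound on $Y$ and no comparison theorem for a non-Lipschitz equation has to be proved beforehand.

Second, strong convergence of the martingale parts comes from expanding one square around the weak limit. This takes a few lines and uses no monotonicity.

Third, for unbounded $\xi$ we stop the equation and take an upper barrier as terminal value. This replaces the double truncation of $\xi$ by one decreasing sequence, whose limit is automatically maximal.

The underlying devices are classical. The exponential change, and the use of a convex test function together with a weak limit, come from [13, 15] and go back to Boccardo, Murat and Puel [3]. Regularization by convolution comes from [14], and localization from Briand and Hu [6]. Lemma 4.1 is an instance of the test function method of [12]. We allow some coefficients to be random because it costs nothing; such extensions are known [10, 16, 19]. From the literature we use only the formulas of Itô and Tanaka, martingale representation, and the inequalities of Doob and Burkholder–Davis–Gundy.

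Section 2 contains a comparison lemma and a convergence lemma. Section 3 proves the main theorem, on bounded solutions. Section 4 treats $L^p$ and $L^1$ solutions.

## 2. Comparison and convergence of solutions

The first lemma is the classical Lipschitz theory [7, 8, 9, 17]. We recall its proof for completeness.

**Lemma 2.1** *Let $w\in\mathcal U$ be strictly positive, let $\eta$ be bounded, and let the generator $G$ satisfy*
$$|G(t,0,0)|\le w_t,\qquad |G(t,x,q)-G(t,x',q')|\le w_t|x-x'|+\sqrt{w_t}\,|q-q'|.$$
*Then BSDE$(\eta,G)$ has a solution $(X,Q)\in\mathcal S^2\times\mathrm M^2$. If $(X',Q')\in\mathcal S^2\times\mathrm M^2$ has drift $F'_t\le G(t,X'_t,Q'_t)$ and $X'_T\le\eta$, then $X'\le X$. The same holds with these three inequalities reversed.*

**Proof.** Put $D_t=\int_0^tw_s\,ds$, and consider the Hilbert space of pairs $(x,q)$ with squared norm $\mathbb E\int_0^Te^{5D}(wx^2+|q|^2)dt$. For such a pair, $\int_0^T|G(t,x_t,q_t)|dt$ is square integrable. Martingale representation therefore gives $(X,Q)\in\mathcal S^2\times\mathrm M^2$ with drift $G(t,x_t,q_t)$ and $X_T=\eta$. For the differences of two inputs and of their outputs, marked by hats, Itô's formula gives
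$$
\begin{aligned}
\mathbb E\int_0^Te^{5D}(5w\hat X^2+|\hat Q|^2)dt
&\le2\,\mathbb E\int_0^Te^{5D}|\hat X|(w|\hat x|+\sqrt w|\hat q|)dt\\
&\le\mathbb E\int_0^Te^{5D}\Big(4w\hat X^2+\tfrac12(w\hat x^2+|\hat q|^2)\Big)dt.
\end{aligned}
$$
So the map is a contraction, and its fixed point is a solution.

For the comparison, let $\hat X=X'-X$ and $\hat Q=Q'-Q$. The drift of this pair is at most $w|\hat X|+\sqrt w|\hat Q|$. By the Itô–Tanaka formula, $e^{3D}(\hat X^+)^2$ is a local submartingale. Its supremum is integrable and it vanishes at $T$, so it vanishes identically. The reversed statement is symmetric. $\square$

The next lemma justifies the passages to the limit in Sections 3 and 4.

**Lemma 2.2** *Let $K,k>0$, and let $a\ge0$ satisfy $\mathbb E\int_0^Ta_t\,dt<\infty$. Suppose that each $(Y^n,Z^n)$ has drift $F^n_t=g_n(t,Y^n_t,Z^n_t)$, with*
$$|Y^n|\le K,\qquad|F^n|\le a+k|Z^n|^2.$$

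*(i) The sequence $(Z^n)$ is bounded in $\mathrm M^2$.*

*(ii) Suppose also that, almost surely, $Y^n_t\to Y_t$ for all $t$, and that, $dP\times dt$-a.e., $g_n(t,Y^n_t,z_n)\to g(t,Y_t,z)$ whenever $z_n\to z$. Then there is $Z\in\mathrm M^2$ such that $(Y,Z)$ has drift $g(t,Y_t,Z_t)$.*

**Proof.** The function $\psi(x)=(\cosh(8kx)-1)/(16k^2)$ satisfies
$$
\psi\ge0,\qquad\psi(0)=\psi'(0)=0,\qquad\tfrac12\psi''-2k|\psi'|\ge1.\tag{2}
$$

(i) Apply Itô's formula to $\psi(Y^n)$ up to the time $\sigma=\inf\{t:\int_0^t|Z^n_s|^2ds\ge j\}\wedge T$. By (2),
$$\mathbb E\int_0^\sigma|Z^n|^2dt\le\psi(K)+\psi'(K)\,\mathbb E\int_0^Ta\,dt.$$
Now let $j\to\infty$.

(ii) Pass to a subsequence with $Z^n\rightharpoonup Z$ weakly in $\mathrm M^2$. Set $R^n=Z^n-Z$ and $\rho=a+2k|Z|^2$. Then $\rho$ is $dP\times dt$-integrable, and
$$|F^n|\le\rho+2k|R^n|^2.\tag{3}$$
With $\Delta=Y^n-Y^m$, Itô's formula gives
$$
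\tfrac12\mathbb E\int_0^T\psi''(\Delta)|R^n-R^m|^2dt\le\mathbb E\psi(\Delta_T)+\mathbb E\int_0^T|\psi'(\Delta)|\big(2\rho+2k|R^n|^2+2k|R^m|^2\big)dt.
$$
Expand the square on the left and use (2):
$$
\|R^n\|^2+\|R^m\|^2\le\mathbb E\psi(\Delta_T)+2\mathbb E\int_0^T|\psi'(\Delta)|\rho\,dt+\mathbb E\int_0^T\psi''(\Delta)R^m\cdot R^n\,dt.
$$
Fix $m$ and let $n\to\infty$. The last term tends to zero, because $R^n\rightharpoonup0$ while $\psi''(\Delta)R^m$ converges strongly by dominated convergence. Hence
$$
\|R^m\|^2\le\mathbb E\psi(Y_T-Y^m_T)+2\mathbb E\int_0^T|\psi'(Y-Y^m)|\rho\,dt,
$$
and the right side tends to zero as $m\to\infty$.

Pass to a further subsequence with $\sum_n\|R^n\|^2<\infty$. Then $Z^n\to Z$ a.e., so $F^n\to g(\cdot,Y,Z)$ a.e. By (3), all the $|F^n|$ are dominated by the integrable process $\rho+2k\sum_j|R^j|^2$. Thus the drifts converge in $L^1(dP\times dt)$. With Doob's inequality, we see that the right sides of the equations for $Y^n$ converge uniformly in $t$, in probability. So $Y$ is almost surely continuous and satisfies the limit equation. $\square$

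## 3. Existence of bounded solutions

We use the following assumptions.

**(3A1)** $g(t,\cdot,\cdot)$ is continuous.

**(3A2)** There are $u\in\mathcal U$ and continuous functions $l>0$ and $h\ge0$ on $\mathbb R$, with $\int_{-\infty}^0dx/l(x)=\int_0^{+\infty}dx/l(x)=+\infty$, such that
$$g(t,y,z)\,\mathrm{sgn}(y)\le u_t\,l(y)+h(y)|z|^2.$$

**(3A3)** There are $\bar u\in\mathcal U$ and continuous functions $\bar\varphi,\bar h\ge0$ on $\mathbb R$ such that
$$|g(t,y,z)|\le\bar u_t\,\bar\varphi(y)+\bar h(y)|z|^2.$$

The function $H(y)=\int_0^ydx/l(x)$ is an increasing $C^1$ diffeomorphism of $\mathbb R$. For bounded $\xi$, put
$$b=\|\xi\|_\infty,\qquad A_t=\Big\|\int_0^Tu_s\,ds\Big\|_\infty-\int_0^tu_s\,ds\ \ge0,$$
$$L_t=H^{-1}\big(H(-b)-A_t\big),\qquad U_t=H^{-1}\big(H(b)+A_t\big).$$
Then $L_0$ and $U_0$ are constants, and $L_0\le L\le-b\le b\le U\le U_0$.

**Theorem 3.1** *Let $0<T\le+\infty$, let $g$ satisfy (3A1)–(3A3), and let $\xi$ be bounded. Then BSDE$(\xi,g)$ has a maximal and a minimal bounded solution, and every bounded solution satisfies*
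$$L_0\le L_t\le Y_t\le U_t\le U_0,\qquad t\in[0,T].$$
*Moreover, the maximal solution dominates every bounded solution of BSDE$(\xi',g)$ with $\xi'\le\xi$.*

**Remark 3.1** If $u$ is deterministic, then $A_t=\int_t^Tu(s)ds$. By separation of variables, $L$ and $U$ are then the unique solutions of
$$L_t=-b-\int_t^Tu(s)l(L_s)\,ds,\qquad U_t=b+\int_t^Tu(s)l(U_s)\,ds.$$
So Theorem 3.1 of [11] is the case of deterministic $u$ and $\bar u$.

**Proof of Theorem 3.1.** Fix $K>\max(U_0,-L_0)$, and choose $\gamma>0$ with $h,\bar h\le\gamma/2$ on $[-K,K]$. Put $I=[e^{-\gamma K},e^{\gamma K}]$ and $w_t=\bar u_t+e^{-t}$.

**First step: the approximating equations.** For $|y|\le K$, write $x=e^{\gamma y}\in I$ and $q=\gamma xz$, and define
$$G(t,x,q)=\gamma x\Big(g(t,y,z)-\frac\gamma2|z|^2\Big),\qquad\ell(x)=\gamma x\,l(y).$$
By Itô's formula, a pair $(Y,Z)$ with $|Y|\le K$ solves BSDE$(\xi,g)$ if and only if $(e^{\gamma Y},\gamma e^{\gamma Y}Z)$ solves BSDE$(e^{\gamma\xi},G)$. By (3A3) and (3A2), there is a constant $C$ such that, on $I\times\mathbb R^d$,
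$$-C(w_t+|q|^2)\le G(t,x,q)\le Cw_t,\tag{4}$$
$$G(t,x,q)\le u_t\ell(x)\ \text{ if }x>1,\qquad G(t,x,0)\ge-u_t\ell(x)\ \text{ if }x\le1.\tag{5}$$
For all $(x,q)\in\mathbb R\times\mathbb R^d$, set
$$
G_n(t,x,q)=\sup_{x'\in I,\ q'\in\mathbb R^d}\Big\{G(t,x',q')-nw_t|x-x'|-n\sqrt{w_t}\,|q-q'|\Big\}.\tag{6}
$$
The supremum can be taken over a countable dense set, so $G_n$ is a generator. It decreases in $n$, it is at most $Cw_t$, and it is at least $G$ on $I\times\mathbb R^d$. Furthermore,
$$G_n(t,x_n,q_n)\to G(t,x,q)\quad\text{whenever }(x_n,q_n)\to(x,q)\text{ in }I\times\mathbb R^d.\tag{7}$$
Indeed, since $G\le Cw_t$, the expression in braces tends to $-\infty$ uniformly for $(x',q')$ outside any neighbourhood of $(x,q)$. So (7) follows from the continuity of $G$ and from $G_n\ge G$.

Each $G_n$ satisfies the hypotheses of Lemma 2.1 with a constant multiple of $w$. Let $(X^n,Q^n)\in\mathcal S^2\times\mathrm M^2$ solve BSDE$(e^{\gamma\xi},G_n)$.

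**Second step: comparison.** Since $G_{n+1}\le G_n$, Lemma 2.1 gives $X^{n+1}\le X^n$. Since $G\le G_n$ on the strip, it also gives
$$e^{\gamma Y'}\le X^n\tag{8}$$
for every bounded solution $(Y',Z')$ of BSDE$(\xi',g)$ with $\xi'\le\xi$ and $|Y'|\le K$.

The pair $(e^{\gamma L},0)$ has drift $-u_t\ell(e^{\gamma L_t})$. By (5), this is at most $G_n(t,e^{\gamma L_t},0)$. As $L_T\le\xi$, Lemma 2.1 gives
$$e^{\gamma L}\le X^n.\tag{9}$$

For the upper bound, let
$$U^\varepsilon_t=H^{-1}\big(H(b+\varepsilon)+(1+\varepsilon)A_t\big),$$
with $\varepsilon>0$ small enough that $\varepsilon\le U^\varepsilon\le K$. The pair $(e^{\gamma U^\varepsilon},0)$ has drift $(1+\varepsilon)u_t\ell(e^{\gamma U^\varepsilon_t})$.

The function $\ell$ is continuous and positive on $I$. So there is $\delta>0$ such that, for $x\in[e^{\gamma\varepsilon},e^{\gamma K}]$, every $x'\in I$ with $|x'-x|\le\delta$ satisfies $x'>1$ and $\ell(x')\le(1+\varepsilon)\ell(x)$. By (5), these points $x'$ contribute at most $(1+\varepsilon)u_t\ell(x)$ to the supremum (6). By (4), the other points contribute at most $(C-n\delta)w_t$. Hence, for $n\ge C/\delta$,
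$$G_n(t,x,0)\le(1+\varepsilon)u_t\ell(x),\qquad x\in[e^{\gamma\varepsilon},e^{\gamma K}].$$
As $U^\varepsilon_T\ge\xi$, Lemma 2.1 gives
$$X^n\le e^{\gamma U^\varepsilon},\qquad n\ge C/\delta.\tag{10}$$

**Third step: the limit.** By (9) and (10), $X^n$ takes values in $I$ for all large $n$. Letting $n\to\infty$ and then $\varepsilon\to0$, we see that $X^n$ decreases to a process $X$ with $e^{\gamma L}\le X\le e^{\gamma U}$.

On $I\times\mathbb R^d$ we have $|G_n|\le C(w_t+|q|^2)$. By this bound and (7), Lemma 2.2 gives $Q\in\mathrm M^2$ such that $(X,Q)$ solves BSDE$(e^{\gamma\xi},G)$. Thus
$$Y^K=\gamma^{-1}\ln X,\qquad Z^K=Q/(\gamma X)$$
is a bounded solution of BSDE$(\xi,g)$ with $L\le Y^K\le U$. By (8), it dominates every bounded solution $(Y',Z')$ of BSDE$(\xi',g)$ with $\xi'\le\xi$ and $|Y'|\le K$.

**Fourth step: extremality.** All the processes $Y^K$ lie in $[L_0,U_0]$, so any two of them dominate each other. Hence $Y^K$ does not depend on $K$, and the restriction $|Y'|\le K$ can be dropped. This proves the assertions about the maximal solution.

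Now apply this result to $-\xi$ and $-g(t,-y,-z)$. This replaces $l(y)$ by $l(-y)$ and $(L,U)$ by $(-U,-L)$. After a change of sign we obtain a minimal bounded solution of BSDE$(\xi,g)$, again between $L$ and $U$. Every bounded solution lies between the two extremal ones. $\square$

## 4. Existence of $L^p\ (p>1)$ solutions and $L^1$ solutions

Fix $p\ge1$. In this section, $f$ is a nonnegative process with $\mathbb E(\int_0^Tf_t\,dt)^p<\infty$, and $u,v$ are nonnegative deterministic functions with $\int_0^T(u+v^2)dt<\infty$. We use the following assumptions.

**(4A1)** There are a process $\check u\ge0$ with $\int_0^T\check u_t\,dt<\infty$ a.s., and continuous functions $\check\varphi,\check h\ge0$, such that
$$|g(t,y,z)|\le\check u_t\,\check\varphi(y)+\check h(y)|z|^2.$$

**(4A2)** $g(t,y,z)\,\mathrm{sgn}(y)\le f_t+u(t)|y|+v(t)|z|$.

**(4A3)** There are $\alpha\in(0,1)$ and a deterministic $\lambda\ge0$ with $\int_0^T\lambda^{2/(2-\alpha)}dt<\infty$ such that
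$$g(t,y,z)\,\mathrm{sgn}(y)\le f_t+u(t)|y|+\big(v(t)|z|\big)\wedge\big(\lambda(t)|z|^\alpha\big).$$

**Theorem 4.1** *Let $0<T\le+\infty$, and let $g$ satisfy (3A1) and (4A1). Assume (4A2) if $p>1$, and (4A3) if $p=1$. If $\mathbb E|\xi|^p<\infty$, then BSDE$(\xi,g)$ has a maximal and a minimal $L^p$ solution.*

**Remark 4.1** Theorems 5.1 and 6.1 of [11] assert the existence of a solution when $f$ and $\check u$ are deterministic. Theorems 5.2 and 6.2 there give extremal solutions under an additional growth bound on $g$ for $y\le0$ or for $y\ge0$. Theorem 4.1 contains all four statements.

For $x\ge0$, define
$$
\varphi(x)=\begin{cases}(1+x)^r,\ \text{ with }r\in(1,p)\text{ fixed},&p>1,\\ 2(1+x)-(1+x)^\alpha,&p=1.\end{cases}
$$
In both cases $\varphi'>0$ and $\varphi''>0$.

**Lemma 4.1** *Under the assumptions of Theorem 4.1, there is an integrable deterministic function $\mu\ge0$ with the following property. Put*
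$$\Theta_t(y)=e^{\int_0^t\mu(s)ds}\,\varphi\Big(|y|+\int_0^tf_s\,ds\Big).$$
*If $(Y,Z)$ has drift $g(t,Y_t,Z_t)$ up to a stopping time, then $\Theta_t(Y_t)$ is a local submartingale up to that time.*

**Proof.** Let $\kappa(t,z)=v(t)|z|$ if $p>1$, and $\kappa(t,z)=\lambda(t)|z|^\alpha$ if $p=1$. We first find $\mu$ such that
$$
\varphi'(x)\big(u(t)x+\kappa(t,z)\big)\le\tfrac12\varphi''(x)|z|^2+\mu(t)\varphi(x),\qquad x\ge0.\tag{11}
$$
For $p>1$, we have $x\varphi'\le r\varphi$ and $\varphi'^2/\varphi''=\frac r{r-1}\varphi$. So $\mu=ru+\frac{r}{2(r-1)}v^2$ works.

For $p=1$, we have $\varphi'\le2$, $\varphi\ge1+x$ and $\varphi''=\alpha(1-\alpha)(1+x)^{\alpha-2}$. Young's inequality gives
$$2\lambda|z|^\alpha\le\tfrac12\varphi''(x)|z|^2+c_\alpha\lambda^{2/(2-\alpha)}(1+x)^\alpha$$
for a constant $c_\alpha$. So $\mu=2u+c_\alpha\lambda^{2/(2-\alpha)}$ works.

Let $\bar Y_t=|Y_t|+\int_0^tf_s\,ds$. By Tanaka's formula, $d\bar Y_t$ is the sum of $\mathrm{sgn}(Y_t)Z_t\cdot dB_t$ and a finite variation term that is at least $-(u(t)\bar Y_t+\kappa(t,Z_t))dt$. Itô's formula and (11) now give the result. $\square$

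**Proof of Theorem 4.1.** By the symmetry used in Section 3, it suffices to construct the maximal solution.

**First step: a barrier.** Let $N_t=\mathbb E[\Theta_T(\xi)\,|\,\mathcal F_t]$, a continuous martingale. Since $N_t\ge\Theta_t(0)$, the equation
$$\Theta_t(W_t)=N_t$$
defines a continuous process $W\ge0$, and $W_T=|\xi|$.

If $p>1$, then $W\le N^{1/r}$ and $N_T\in L^{p/r}$, so $W\in\mathcal S^p$ by Doob's inequality. If $p=1$, then $W\le N$. So $W$ is of class (D), and by Doob's weak inequality it lies in $\mathcal S^\beta$ for all $\beta<1$.

For every $L^p$ solution $(Y',Z')$ of BSDE$(\xi,g)$, the process $\Theta_t(Y'_t)$ is of class (D). Lemma 4.1 then gives $\Theta_t(Y'_t)\le N_t$, that is,
$$|Y'|\le W.\tag{12}$$

**Second step: a decreasing sequence.** For integers $k>W_0$, put
$$\tau_k=\inf\Big\{t:\ W_t+\int_0^t(f_s+\check u_s)\,ds\ge k\Big\}\wedge T,$$
$$g_k=\mathbf 1_{t\le\tau_k}\,g,\qquad\xi_k=\xi\,\mathbf 1_{\tau_k=T}+W_{\tau_k}\mathbf 1_{\tau_k<T}.$$
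Almost surely, $\tau_k=T$ for large $k$. Also $\xi_k$ is $\mathcal F_{\tau_k}$-measurable, and $|\xi_k|=W_{\tau_k}\le k$.

The generator $g_k$ satisfies (3A1)–(3A3), since $\mathbf 1_{t\le\tau_k}(f+\check u)\in\mathcal U$ and
$$g_k(t,y,z)\,\mathrm{sgn}(y)\le\mathbf 1_{t\le\tau_k}\big(f_t+u(t)+v^2(t)\big)(1+|y|)+|z|^2.$$
Let $(Y^k,Z^k)$ be the maximal bounded solution of BSDE$(\xi_k,g_k)$. Conditioning on $\mathcal F_{\tau_k}$ gives $Y^k_{\tau_k}=\xi_k$. By Lemma 4.1, $\Theta_t(Y^k_t)$ is a bounded submartingale on $[0,\tau_k]$, and its final value is $N_{\tau_k}$. Therefore
$$|Y^k|\le W\quad\text{on }[0,\tau_k].\tag{13}$$

Let $(Y',Z')$ be either $(Y^{k+1},Z^{k+1})$ or an $L^p$ solution of BSDE$(\xi,g)$. In both cases $|Y'|\le W$ on $[0,\tau_k]$, by (13) or (12), and $Y'_T=\xi$ on $\{\tau_k=T\}$. So $Y'_{\tau_k}\le\xi_k$.

The stopped pair $(Y'_{\cdot\wedge\tau_k},Z'\mathbf 1_{[0,\tau_k]})$ solves BSDE$(Y'_{\tau_k},g_k)$. It is a bounded solution, by Lemma 2.2(i) applied to a constant sequence. The last assertion of Theorem 3.1 gives
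$$Y'\le Y^k\quad\text{on }[0,\tau_k].\tag{14}$$

**Third step: the limit.** By (13) and (14), almost surely $Y^k$ is eventually decreasing on the whole of $[0,T]$. Its limit $Y$ satisfies $|Y|\le W$ and $Y_T=\xi$, and it dominates every $L^p$ solution.

Fix $j$, and apply Lemma 2.2 to the pairs $(Y^k_{\cdot\wedge\tau_j},Z^k\mathbf 1_{[0,\tau_j]})$, $k\ge j$. They are bounded by $j$ in the first component and have the common generator $g_j$. We obtain $\zeta^j\in\mathrm M^2$ such that $(Y_{\cdot\wedge\tau_j},\zeta^j)$ solves BSDE$(Y_{\tau_j},g_j)$.

By uniqueness of the martingale part, $\zeta^{j+1}=\zeta^j$ on $[0,\tau_j]$. Since $\tau_j=T$ eventually, these processes define $Z$ such that $(Y,Z)$ solves BSDE$(\xi,g)$.

**Fourth step: integrability.** The bound $|Y|\le W$ gives the required integrability of $Y$. For $Z$ we use the standard estimate of [4]. Let $\theta=p$ if $p>1$, and let $\theta\in(0,1)$ be arbitrary if $p=1$. Then $\Lambda=\sup_tW_t+\int_0^Tf_t\,dt$ has a finite moment of order $\theta$.

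Put $\sigma=\inf\{t:\int_0^t|Z_s|^2ds\ge j\}\wedge T$ and $J=\int_0^\sigma|Z_t|^2dt$. In both cases (4A2) holds, so
$$2Yg(t,Y,Z)\le2|Y|f+2(u+v^2)Y^2+\tfrac12|Z|^2.$$
Itô's formula for $Y^2$ gives $J\le c\Lambda^2+4\left|\int_0^\sigma Y_tZ_t\cdot dB_t\right|$. The Burkholder–Davis–Gundy and Cauchy–Schwarz inequalities then yield
$$\mathbb EJ^{\theta/2}\le c'\,\mathbb E\Lambda^\theta+c'\big(\mathbb E\Lambda^\theta\big)^{1/2}\big(\mathbb EJ^{\theta/2}\big)^{1/2},$$
where $c$ and $c'$ do not depend on $j$. As $J\le j$, it follows that $\mathbb EJ^{\theta/2}$ is bounded uniformly in $j$. Hence $Z\in\mathrm M^\theta$, and $(Y,Z)$ is the maximal $L^p$ solution. $\square$

## References

[1] K. Bahlali, Solving unbounded quadratic BSDEs by a domination method, arXiv:1903.11325.

[2] P. Barrieu, N. El Karoui, Monotone stability of quadratic semimartingales with applications to unbounded general quadratic BSDEs, Ann. Probab. 41 (2013) 1831–1863.

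[3] L. Boccardo, F. Murat, J.-P. Puel, Existence de solutions faibles pour des équations elliptiques quasi-linéaires à croissance quadratique, in: Nonlinear Partial Differential Equations and their Applications, Collège de France Seminar IV, Pitman, 1983.

[4] Ph. Briand, B. Delyon, Y. Hu, E. Pardoux, L. Stoica, $L^p$ solutions of backward stochastic differential equations, Stochastic Process. Appl. 108 (2003) 109–129.

[5] Ph. Briand, R. Elie, A simple constructive approach to quadratic BSDEs with or without delay, Stochastic Process. Appl. 123 (2013) 2921–2939.

[6] Ph. Briand, Y. Hu, BSDE with quadratic growth and unbounded terminal value, Probab. Theory Related Fields 136 (2006) 604–618.

[7] Z. Chen, B. Wang, Infinite time interval BSDEs and the convergence of $g$-martingales, J. Austral. Math. Soc. Ser. A 69 (2000) 187–211.

[8] N. El Karoui, S.-J. Huang, A general result of existence and uniqueness of backward stochastic differential equations, in: Pitman Res. Notes Math. Ser. 364, Longman, 1997.

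[9] N. El Karoui, S. Peng, M.-C. Quenez, Backward stochastic differential equations in finance, Math. Finance 7 (1997) 1–71.

[10] E. H. Essaky, M. Hassani, Generalized BSDE with 2-reflecting barriers and stochastic quadratic growth, arXiv:0805.2979.

[11] S. Fan, Bounded solutions, $L^p\ (p>1)$ solutions and $L^1$ solutions for one-dimensional BSDEs under general assumptions, Stochastic Process. Appl. 126 (2016); arXiv:1508.02501.

[12] S. Fan, Y. Hu, S. Tang, 1D nonlinear backward stochastic differential equations: a unified theory and applications, arXiv:2309.06233.

[13] M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, Ann. Probab. 28 (2000) 558–602.

[14] J.-P. Lepeltier, J. San Martín, Backward stochastic differential equations with continuous coefficient, Statist. Probab. Lett. 32 (1997) 425–430.

[15] J.-P. Lepeltier, J. San Martín, Existence for BSDE with superlinear-quadratic coefficient, Stochastics Stochastics Rep. 63 (1998) 227–240.

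[16] H. Luo, S. Fan, Bounded solutions for general time interval BSDEs with quadratic growth coefficients and stochastic conditions, Stoch. Dyn. 18 (2018).

[17] E. Pardoux, S. Peng, Adapted solution of a backward stochastic differential equation, Systems Control Lett. 14 (1990) 55–61.

[18] R. Tevzadze, Solvability of backward stochastic differential equations with quadratic growth, Stochastic Process. Appl. 118 (2008) 503–515.

[19] Y. Zhang, Z. Zhu, S. Fan, Weighted $L^p$ solutions of scalar BSDEs with general unbounded stochastic coefficients, arXiv:2608.00420.
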